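\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\N{\mathbf{N}}
\def\bP{\mathbf{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\fq{\mathfrak{q}}
\def\fd{\mathfrak{d}}
\def\bmu{\boldsymbol{\mu}}
\def\ram{\mathrm{ram}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
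\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\sign}{sign}

\title[Alternating forms and Selmer ranks]{Uniformly random alternating forms \\
and Selmer ranks in families of twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$ whose $2$-division field has Galois
group $S_3$. Klagsbrun, Mazur and Rubin used a Markov process to find the distribution of
the $2$-Selmer ranks of the quadratic twists of $E$, counted along a fan structure. We give
a simpler proof of their theorem. Up to a correction that is usually zero, the Selmer rank of
a twist is the corank of an alternating form, and we show that over a fan this form is
uniformly distributed. The theorem, including its dependence on parity, then follows by
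counting alternating matrices. The argument extends to twists of order $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The numbers
$$
c_r := \prod_{j=1}^\infty (1+2^{-j})^{-1}\prod_{j=1}^r \frac{2}{2^j-1} \qquad (r \ge 0)
$$
describe the $2$-Selmer ranks in many families of elliptic curves. They appear in the
theorems of Heath-Brown \cite{hb}, Swinnerton-Dyer \cite{sd} and Kane \cite{kane} on twists
of curves over $\Q$ with full rational $2$-torsion, and in the conjectures of
\cite{pr,bklpr}.

For the twists $E^\chi$ of an elliptic curve $E$ over a general number field $K$, even and
odd ranks need not be equally common. Write $\rk(\chi) := \dim_{\F_2}\Sel_2(E^\chi/K)$, and
let $\cC_Y$ be the group of quadratic characters of $K$ unramified at all primes of norm
greater than $Y$. The {\em disparity} is
$$
\delta(E/K) := \frac12 - \lim_{Y\to\infty}
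   \frac{|\{\chi\in\cC_Y : \text{$\rk(\chi)$ is even}\}|}{|\cC_Y|}.
$$
This limit was shown to exist in \cite{disparity}; we recover that fact in
Corollary \ref{disp}.

\subsection*{The main result}
We give a new proof of the following theorem of Klagsbrun, Mazur and Rubin
\cite[Theorem A]{kmr}.

\begin{introthm}
\label{main}
Suppose that $\Gal(K(E[2])/K) \cong S_3$, and let $\cB_m(X)$ be any fan structure
(Definition \ref{fan}). Then for all $r \ge 0$,
$$
\lim_{m\to\infty}\lim_{X\to\infty}
   \frac{|\{\chi\in\cB_m(X) : \rk(\chi) = r\}|}{|\cB_m(X)|}
   = \begin{cases}
   (\frac12+\delta(E/K))\,c_r & \text{for odd $r$,}\\
   (\frac12-\delta(E/K))\,c_r & \text{for even $r$.}
   \end{cases}
$$
\end{introthm}

The proof also gives a closed formula for the inner limit, and shows that it is within
$O(2^{-m})$ of the right-hand side.

\subsection*{Why is no Markov process needed?}
A character in $\cB_m(X)$ changes the Selmer conditions at a fixed set of places $\Sigma$ and
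at $m$ further primes, which are drawn from ranges of rapidly growing size. The proof in
\cite{kmr} changes these conditions one at a time. It determines case by case how the rank
moves, computes the transition probabilities, and applies the convergence theorem for Markov
chains. A separate argument, using the parity theorem of \cite{disparity} and a local formula
of Kramer, then identifies the weights of the two equilibrium states.

We instead drop the conditions at the $m$ primes altogether. The resulting relaxed Selmer
group, modulo its classes unramified at those primes, carries an alternating form whose
radical is essentially $\Sel_2(E^\chi/K)$. A new prime leaves the old entries of this form
unchanged, and its Frobenius element and local character supply the new entries, uniformly and
independently. So the form is uniformly distributed {\em for every $m$} (Theorem \ref{equi}),
and there is no approach to equilibrium to analyze. Parity needs no separate theory either,
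because an alternating form has even rank.

The arithmetic inputs are local and global duality, reciprocity, and the Cebotarev theorem
without an error term. No result of \cite{disparity} or \cite{kmr} is assumed in the proof.

\subsection*{On earlier work}
Most of the ingredients are not new. The form of Lemma \ref{form} is the one used to prove
parity statements in \cite[\S2]{disparity}, following Howard \cite{howard} and Mazur and Rubin
\cite{mr}. The quadratic forms of Lemma \ref{quad} come from \cite{zarhin,oneil,pr}, and their
behavior under twisting (Lemmas \ref{quad} and \ref{ramified}) was worked out in
\cite[\S5]{disparity}. Lemma \ref{ceb} and Proposition \ref{global} are condensed versions of
arguments in \cite[\S\S9--10]{kmr}. Our contribution is Theorem \ref{equi} and the deduction
of Theorem \ref{main} from it.

For curves with rational $2$-torsion, descriptions of Selmer groups as kernels of matrices go
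back to Monsky's appendix to \cite{hb} and to \cite{sd}. Those matrices are not uniformly
distributed, and \cite{sd} and \cite{pt} study them with Markov chains. Uniformly random
alternating matrices serve as a heuristic model in \cite{bklpr}, and their coranks are known to
follow the same chain as the Selmer ranks in \cite{kmr}; see the introduction of \cite{pt}.
Ordering twists by the norm of the product of their ramified primes is a different and harder
problem, which we do not address. It is treated by Smith \cite{smith}, and, under the extended
Riemann hypothesis and with the Markov method, by Keliher and Park \cite{kp}.

\subsection*{The layout of the paper}
Part \ref{partone} consists of two lemmas of linear algebra. In Part \ref{parttwo} we define
fans (\S\ref{setup}), attach an alternating form to each twist (\S\ref{twist}), and prove that
it is equidistributed when the local characters are chosen independently (\S\ref{equisec}).
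In \S\ref{globalsec} we check that global characters provide this independence, and in
\S\ref{densities} we prove Theorem \ref{main}. The extension to twists of order $p$ is in
\S\ref{oddp}.

\part{Alternating forms}
\label{partone}

\section{The corank of a random form}

Let $a(r,n)$ be the probability that a uniformly random alternating form on $\F_2^n$ has a
radical of dimension $r$. It is zero unless $0 \le r \le n$ and $r \equiv n \pmod 2$. The
following count is classical (see \cite{macw}).

\begin{lem}
\label{count}
If $r, n \ge 0$ and $r \equiv n \pmod 2$, then $a(r,n) = c_r + O(2^{-n})$.
\end{lem}

\begin{proof}
A random alternating form on $\F_2^{2s}$ is nondegenerate with probability
$\prod_{i=1}^s(1-2^{1-2i})$. Indeed, the first basis vector pairs nontrivially with some other
one with probability $1-2^{1-2s}$, and the form on the orthogonal complement of these two
vectors is again uniform. Now let $n = r+2s$. Choosing the radical, and then a nondegenerate
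form on the quotient, gives
$$
a(r,n) = \prod_{i=1}^r\frac{2^{n-i+1}-1}{2^i-1}\cdot 2^{\binom{2s}{2}-\binom n2}
   \prod_{i=1}^s(1-2^{1-2i})
   = \prod_{i=1}^r\frac{2-2^{i-n}}{2^i-1}\prod_{i=1}^s(1-2^{1-2i}).
$$
By Euler's identity $\prod_{i\ge1}(1-2^{1-2i}) = \prod_{j\ge1}(1+2^{-j})^{-1}$, this is
$c_r(1+O(2^{r-n}))$. The same estimate is trivial if $n < r$, and $2^rc_r$ is bounded.
\end{proof}

\section{The form attached to a Lagrangian}

Let $V$ be a finite-dimensional vector space with a quadratic form $Q$ whose pairing
$\langle x,y\rangle := Q(x+y)-Q(x)-Q(y)$ is nondegenerate. A subspace $\Lambda$ is
{\em Lagrangian} if $\Lambda = \Lambda^\perp$ and $Q(\Lambda) = 0$.

\begin{lem}
\label{form}
Suppose $U$, $W$, $\Lambda$ are Lagrangian and $V = U \oplus W$. Let $u : V \to U$ and
$\partial : V \to W$ be the projections, and put $N := \partial\Lambda$. Then
\begin{enumerate}
\item[(i)]
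$N = W \cap (\Lambda\cap U)^\perp$,
\item[(ii)]
the rule $b(\partial x,\partial y) := \langle ux,\partial y\rangle$, for $x,y\in\Lambda$,
defines an alternating form on $N$ whose radical is $\Lambda\cap W$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $N = W\cap(\Lambda+U)$ and $\Lambda+U = (\Lambda\cap U)^\perp$, which gives (i).
An element $x \in \Lambda$ is determined by $\partial x$ up to $\Lambda\cap U$, so $b$ is well
defined by (i). It is alternating because
$\langle ux,\partial x\rangle = Q(x)-Q(ux)-Q(\partial x) = 0$. The pairing between $U$ and $W$
is perfect, so (i) gives $U\cap N^\perp = \Lambda\cap U$. Thus $\partial x$ lies in the radical
if and only if $ux\in\Lambda$, that is, if and only if $\partial x\in\Lambda$.
\end{proof}

\part{Application to Selmer ranks}
\label{parttwo}

\section{Setup}
\label{setup}

Fix $E/K$ as in Theorem \ref{main}. Let $T := E[2]$, and let $\Delta$ be the discriminant of a
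model of $E$, so that $K(\sqrt\Delta)$ is the quadratic subfield of $K(T)$. Fix a finite set
$\Sigma$ of places that contains the places dividing $2\infty$, the primes of bad reduction,
and some place where $\Delta$ is not a square. Every set $\Sigma$ allowed in
\cite[Theorem A]{kmr} is of this kind. Implied constants may depend on $E$, $K$ and $\Sigma$.

The {\em width} of a prime $\fq\notin\Sigma$ is $w(\fq) := \dim T^{G_{K_\fq}}$. It is $0$, $1$
or $2$ according as Frobenius has order $3$, $2$ or $1$ in $S_3$. Let $\cP_i$ be the set of
primes of width $i$, and $\cP_+ := \cP_1\cup\cP_2$. A {\em level} is a squarefree product $\fd$
of primes in $\cP_+$. We put $w(\fd) := \sum_{\fq\mid\fd}w(\fq)$ and
$\Sigma(\fd) := \Sigma\cup\{\fq : \fq\mid\fd\}$.

For a field $F$ let $\cC(F) := \Hom(G_F,\{\pm1\})$. For $\fq\notin\Sigma$, let
$\cC_\ram(K_\fq)$ consist of the two ramified characters in $\cC(K_\fq)$. The {\em level of}
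$\chi\in\cC(K)$ is the product of the primes of $\cP_+$ where $\chi$ ramifies. Viewing local
characters as characters of $K_v^\times$, define
$$
\Omega := \prod_{v\in\Sigma}\cC(K_v), \qquad
\sign(\omega) := \prod_{v\in\Sigma}\omega_v(\Delta), \qquad
\Omega^{\pm} := \{\omega \in \Omega : \sign(\omega) = \pm1\}.
$$
Our choice of $\Sigma$ ensures that $|\Omega^+| = |\Omega^-|$. If $\fq\notin\Sigma$ then
$K_\fq(\sqrt\Delta)/K_\fq$ is unramified, and is nontrivial exactly when $w(\fq) = 1$. Hence
for $\psi\in\cC(K_\fq)$,
\begin{equation}
\label{hilbert}
\psi(\Delta) = \begin{cases} 1 & \text{if $\psi$ is unramified,}\\
(-1)^{w(\fq)} & \text{if $\psi$ is ramified.}\end{cases}
\end{equation}

\begin{defn}
\label{adm}
A nondecreasing function $\cL : [1,\infty)\to[1,\infty)$ is {\em admissible} if it has the
following property. Let $\fd$ be a level with $\N\fd < Y$, and let $F \supset K(T)$ be Galois
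over $K$ and unramified outside $\Sigma(\fd)$, with $\Gal(F/K(T))$ an elementary abelian
$2$-group. For $\Xi\subset\Gal(F/K)$ stable under conjugation, let $\pi_\Xi(x)$ count the primes
outside $\Sigma(\fd)$ with norm at most $x$ and Frobenius in $\Xi$. Then for all such
$\Xi \neq \emptyset$ and $\Xi'$, and all $x > \cL(Y)$,
$$
\pi_\Xi(x) > 0 \quad\text{and}\quad
\left|\frac{\pi_{\Xi'}(x)}{\pi_\Xi(x)} - \frac{|\Xi'|}{|\Xi|}\right| \le \frac1Y.
$$
\end{defn}

These are the functions of \cite[Theorem 8.1]{kmr}. They exist by the ordinary Cebotarev
theorem, because for each $Y$ there are only finitely many pairs $(\fd,F)$. Fix any admissible
$\cL$.

\begin{defn}[{\cite[\S3 and \S11]{kmr}}]
\label{fan}
For $X \ge 1$ and $m \ge 1$ put
$$
L_1 := \cL(X), \qquad L_{j+1} := \max\{\cL(L_1\cdots L_j),\,XL_j\}, \qquad R := \cL(L_{m+1}).
$$
Let $\cD_m(X)$ be the set of levels that can be written as $\fq_1\cdots\fq_m$ with
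$\N\fq_j < L_j$ for all $j$. Let $\cC(\fd,R)$ be the set of characters of level $\fd$ that are
unramified at every $\fq \notin\Sigma$ with $\N\fq \ge R$. The {\em fan structure} consists of
the sets
$$
\cB_m(X) := \coprod_{\fd\in\cD_m(X)}\cC(\fd,R).
$$
The part of $\cB_m(X)$ where $w(\fd) = k$ is denoted $\cB_{m,k,X}$.
\end{defn}

Put $L_0 := 1$ and $\cA_j := \{\fq\in\cP_+ : L_{j-1}\le\N\fq<L_j\}$. The next lemma says that
$\cD_m(X)$ is essentially the product of the $\cA_j$.

\begin{lem}
\label{box}
Fix $m$ and let $X\to\infty$.
\begin{enumerate}
\item[(i)]
Eventually $X < L_1 < \dots < L_{m+1} < R$.
\item[(ii)]
For $i = 1,2$ and $j \le m$, a proportion $1-o(1)$ of the primes in $\cP_i$ of norm at most
$L_j+1$ lie in $\cA_j$.
\item[(iii)]
Multiplication identifies $\cA_1\times\dots\times\cA_m$ with a proportion $1-o(1)$ of
$\cD_m(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we need $\cL(Y) > Y$ for large $Y$. Fix $\fq\in\cP_2$, and suppose $Y > \N\fq$ and
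$\cL(Y)\le Y$. In Definition \ref{adm} take $F = K(T)$, $\Xi' = \{1\}$, $\Xi$ its complement,
and $x = Y+1$. Passing from $\fd = 1$ to $\fd = \fq$ lowers $\pi_{\Xi'}(x)$ by one and does not
change $\pi_\Xi(x)$, so $\pi_\Xi(x) \ge Y/2$. This fails for large $Y$.

The number of primes in $\cP_i$ of norm at most $x$ is asymptotic to a positive multiple of
$x/\log x$. Since $L_j\ge XL_{j-1}$, this gives (ii). Finally, the $\cA_j$ are disjoint and
$|\cD_m(X)| \le \prod_j|\{\fq\in\cP_+ : \N\fq<L_j\}|$, so (ii) implies (iii).
\end{proof}

\section{The alternating form of a twist}
\label{twist}

For $\psi\in\cC(K_v)$ we identify $E^\psi(\bar K_v)$ with $E(\bar K_v)$, letting $\sigma$ act
as $\psi(\sigma)\sigma$. Then $E^\psi[2] = T$. Let $W_v(\psi)\subset H^1(K_v,T)$ be the image
of the Kummer map of $E^\psi$, so that $\Sel_2(E^\chi/K)$ consists of the $c\in H^1(K,T)$ with
$c_v\in W_v(\chi_v)$ for all $v$. By local duality \cite[\S\S I.2--I.3]{milne}, cup product and
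the Weil pairing give a nondegenerate pairing on $H^1(K_v,T)$, the Tate pairing, and
$W_v(\psi)^\perp = W_v(\psi)$.

For $\fq\notin\Sigma$ let $U_\fq\subset H^1(K_\fq,T)$ be the unramified subgroup. Evaluation at
a Frobenius element $g$ identifies $U_\fq$ with $T/(g-1)T$, so $\dim U_\fq = w(\fq)$. If $\psi$
is unramified then $E^\psi$ has good reduction and $W_\fq(\psi) = U_\fq$. Consequently
$\dim H^1(K_\fq,T) = 2w(\fq)$, and primes of width $0$ impose no Selmer condition.

\begin{lem}
\label{quad}
There are quadratic forms $Q_v : H^1(K_v,T)\to\F_2$ inducing the Tate pairings, such that every
$W_v(\psi)$ is Lagrangian and $\sum_vQ_v(c_v) = 0$ for all $c\in H^1(K,T)$.
\end{lem}

\begin{proof}
The group $T$ acts by translation on $E/\{\pm1\} = \bP^1$, and $t \neq 0$ fixes only the images
of the points $P$ with $2P = t$. So $T$ embeds in $\mathrm{PGL}_2$, and its inverse image in
$\GL_2$ is a central extension of $T$ by $\mathbf{G}_m$ with no common eigenvector. The
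commutator pairing of this extension is therefore nontrivial, so it is the Weil pairing.

Let $Q_v : H^1(K_v,T)\to\Br(K_v)$ be the connecting map. In other words, a class $c$ twists
$\bP^1$ into a conic, and $Q_v(c)\in\Br(K_v)[2]\subset\F_2$ is the Brauer class of that conic.
The sum formula is reciprocity for $\Br(K)$. If $\tilde c$, $\tilde c'$ are cochains lifting
cocycles $c$, $c'$, then $\tilde c\tilde c'$ lifts $c+c'$. Its coboundary is the product of
their coboundaries and the commutator $(\sigma,\tau)\mapsto[\tilde c'(\sigma),\sigma\tilde
c(\tau)]$. Hence $Q_v$ induces the Tate pairing. Finally, a class in $W_v(\psi)$ is represented
by a cocycle $\sigma\mapsto\psi(\sigma)\sigma P-P$, and the image of $P$ in $\bP^1$ is a
rational point of the twisted conic. So $Q_v$ vanishes on $W_v(\psi)$.
\end{proof}

\begin{lem}
\label{ramified}
Suppose $\fq\in\cP_+$ and $\cC_\ram(K_\fq) = \{\psi,\psi'\}$. Then
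$H^1(K_\fq,T) = U_\fq\oplus W_\fq(\psi)$. If $w(\fq) = 2$, then $W_\fq(\psi)\ne W_\fq(\psi')$.
\end{lem}

\begin{proof}
Let $t\in T^{G_{K_\fq}}$ and $2P = t$. The Kummer cocycle of $t\in E^\psi(K_\fq)$ is the sum of
the unramified cocycle $\sigma\mapsto\sigma P-P$ and the homomorphism that sends $\sigma$ to
$t$ or $0$ according as $\psi(\sigma) = -1$ or $1$. It is therefore ramified if $t\ne0$. By
counting dimensions, these classes fill $W_\fq(\psi)$ and form a complement to $U_\fq$. If
$w(\fq) = 2$ then $H^1(K_\fq,T) = \Hom(G_{K_\fq},T)$, so for $t\ne0$ the classes given by
$\psi$ and $\psi'$ differ by a nonzero element of $U_\fq$. They cannot both lie in
$W_\fq(\psi)$.
\end{proof}

We use global duality in the following standard form.

\begin{lem}
\label{duality}
Let $M$ be $T$ or $\bmu_2$, let $S = S_1\sqcup S_2$ be a finite set of places containing
$\Sigma$, and put $V_i := \bigoplus_{v\in S_i}H^1(K_v,M)$. For a subspace $A\subset V_1$, let
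$I(A)$ be the image in $V_2$ of the classes in $H^1(K,M)$ that are unramified outside $S$ and
localize into $A$. Then $I(A)^\perp = I(A^\perp)$.
\end{lem}

\begin{proof}
By the Poitou--Tate theorem \cite[Theorem I.4.10]{milne}, the image $\Lambda_S$ in
$V_1\oplus V_2$ of the classes unramified outside $S$ is its own orthogonal complement. So
$y\in V_2$ is orthogonal to $\Lambda_S\cap(A\oplus V_2)$ if and only if
$(0,y)\in\Lambda_S+(A^\perp\oplus0)$.
\end{proof}

\begin{defn}
\label{data}
Suppose we are given $\omega\in\Omega$, a level $\fd$, and $\psi_\fq\in\cC_\ram(K_\fq)$ for each
$\fq\mid\fd$. Define finite groups
\begin{align*}
H &:= \{c\in H^1(K,T) : \text{$c_v\in W_v(\omega_v)$ for $v\in\Sigma$, and
   $c_\fq\in U_\fq$ for $\fq\notin\Sigma(\fd)$}\},\\
Z_\omega &:= \{c\in H : \text{$c_\fq\in U_\fq$ for $\fq\mid\fd$}\}.
\end{align*}
The group $Z_\omega$ and its dimension $z(\omega)$ depend only on $\omega$. Put
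$$
V := \bigoplus_{\fq\mid\fd}H^1(K_\fq,T), \qquad U := \bigoplus_{\fq\mid\fd}U_\fq, \qquad
W := \bigoplus_{\fq\mid\fd}W_\fq(\psi_\fq),
$$
so $V = U\oplus W$ by Lemma \ref{ramified}. The image $\Lambda$ of $H$ in $V$ satisfies
$\Lambda = \Lambda^\perp$ by Lemma \ref{duality} with
$A = \bigoplus_{v\in\Sigma}W_v(\omega_v)$, and $\sum_{\fq\mid\fd}Q_\fq$ vanishes on $\Lambda$
by Lemma \ref{quad}. Let $b$ be the alternating form on $N = \partial\Lambda\cong H/Z_\omega$
given by Lemma \ref{form}, and let $\Phi : Z_\omega\to U$ be the localization map. Since
$\Lambda\cap U = \Phi(Z_\omega)$, the space $N$ is the annihilator of $\Phi(Z_\omega)$ in $W$.
\end{defn}

\begin{prop}
\label{rankformula}
Suppose $\chi\in\cC(K)$ has level $\fd$, and take $\omega$ and the $\psi_\fq$ to be the
restrictions of $\chi$. Then
$$
\rk(\chi) = \dim\ker\Phi+\dim\rad b, \qquad \dim N = w(\fd)-\rank\Phi.
$$
In particular $\rk(\chi)\equiv z(\omega)+w(\fd)\pmod2$.
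\end{prop}

\begin{proof}
The Selmer group is the inverse image in $H$ of $\Lambda\cap W = \rad b$, and the kernel of
$H\to\Lambda$ is $\ker\Phi$. This proves the first equality. The second holds because $U$ and
$W$ are dual of dimension $w(\fd)$. The congruence follows since
$\dim\rad b\equiv\dim N \pmod 2$.
\end{proof}

\begin{cor}
\label{disp}
The disparity exists, and $\frac12-(-1)^r\delta(E/K)$ is the proportion of $\omega\in\Omega$
with $(-1)^{z(\omega)}\sign(\omega) = (-1)^r$.
\end{cor}

\begin{proof}
In Proposition \ref{rankformula} we have $\sign(\omega) = (-1)^{w(\fd)}$, by \eqref{hilbert}
and the product formula $\prod_v\chi_v(\Delta) = 1$. Hence
$(-1)^{\rk(\chi)} = (-1)^{z(\omega)}\sign(\omega)$. By weak approximation the homomorphism
$\cC_Y\to\Omega$ is surjective for large $Y$, and then its fibers all have the same size.
\end{proof}

\section{Equidistribution of the form}
\label{equisec}

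\begin{lem}
\label{ceb}
Fix $j \ge 1$, $h \ge 0$ and $i\in\{1,2\}$. Let $\fd$ be a product of one prime from each of
$\cA_1,\dots,\cA_{j-1}$, and let $H\subset H^1(K,T)$ be a subspace of dimension at most $h$
whose classes are unramified outside $\Sigma(\fd)$. Choose $\fq\in\cA_j\cap\cP_i$ and a basis of
$U_\fq$ uniformly at random. Then as $X\to\infty$ the map $\loc_\fq : H\to U_\fq = \F_2^i$
becomes equidistributed in $\Hom(H,\F_2^i)$, uniformly in $\fd$ and $H$.
\end{lem}

\begin{proof}
The classes in $H$ restrict to $G_K$-equivariant homomorphisms $G_{K(T)}\to T$. Their common
kernel cuts out a field $F$ as in Definition \ref{adm}, and evaluation embeds
$\Gamma := \Gal(F/K(T))$ as a submodule of $\Hom(H,T) \cong T^{\dim H}$. Since $T$ is simple and
$\End_{G_K}(T) = \F_2$, every proper submodule is killed by evaluation at some nonzero $c\in H$.
But a class that vanishes on $\Gamma$ lies in $H^1(K(T)/K,T)$, and this group is zero because
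the normal subgroup $A_3$ of $S_3$ has odd order and $T^{A_3} = 0$. Therefore
$\Gamma = \Hom(H,T)$.

For $g\in\Gal(F/K)$ let $\lambda_g : H\to T/(g-1)T$ be evaluation at $g$. Its kernel consists
of the classes that restrict to zero on $\langle g\rangle$, so it depends only on the conjugacy
class of $g$. If $g$ is a Frobenius element at $\fq$, this kernel is $\ker\loc_\fq$. For
$\gamma\in\Gamma$ we have $c(\gamma g) = c(\gamma)+c(g)$. So as $g$ runs over a coset of
$\Gamma$, the map $\lambda_g$ takes every value equally often. As $g$ runs over all elements
with $\dim T^g = i$, the subspace $\ker\lambda_g$ is therefore distributed like the kernel of a
uniformly random map $H\to\F_2^i$.

Apply Definition \ref{adm} with $x = L_j+1$ and $Y = L_1\cdots L_{j-1}$ (or $Y = X$ if
$j = 1$). Together with Lemma \ref{box}, it shows that $\ker\loc_\fq$ has this same distribution
up to an error $o(1)$ independent of $\fd$ and $H$. Two maps $H\to\F_2^i$ with equal kernels
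differ by an element of $\GL_i(\F_2)$, so averaging over the basis gives the lemma.
\end{proof}

In the situation of Definition \ref{data}, put $k := w(\fd)$. Choose a basis of each $U_\fq$
and give $W_\fq(\psi_\fq)$ the dual basis. Localization followed by the two projections then
gives maps $u,\partial : H\to\F_2^k$, and
$$
\Phi = u|_{Z_\omega}, \qquad N = \partial H = \Phi(Z_\omega)^\perp, \qquad
b(\partial c,y) = u(c)\cdot y,
$$
where $\perp$ refers to the dot product. The coordinates of $\partial c$ are the Tate pairings
of $c$ with the chosen basis vectors, so $\partial$ does not depend on the $\psi_\fq$.

\begin{thm}
\label{equi}
Fix $\omega\in\Omega$ and $w_1,\dots,w_m\in\{1,2\}$ with sum $k$. Independently for each $j$,
choose uniformly at random a prime $\fq_j\in\cA_j\cap\cP_{w_j}$, a basis of $U_{\fq_j}$, and a
character $\psi_j\in\cC_\ram(K_{\fq_j})$. Then $(\Phi,b)$ has the following limiting
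distribution as $X\to\infty$: the map $\Phi$ is uniform in $\Hom(Z_\omega,\F_2^k)$, and given
$\Phi$, the form $b$ is uniform among all alternating forms on $\Phi(Z_\omega)^\perp$.
\end{thm}

\begin{proof}
We use induction on $m$, the case $m = 0$ being trivial. Condition on the choices for $j<m$,
and let $H',u',\partial',\Phi',N',b'$ be the objects they define. It suffices to show that in
the limit, uniformly in these choices, $\Phi$ is a uniformly random lift of $\Phi'$, and given
$\Phi$, the form $b$ is a uniformly random extension of $b'$.

Write $y\in\F_2^k$ as $(y',y_m)$ with $y_m\in\F_2^{w_m}$. The subgroup $H'$ consists of the
classes in $H$ unramified at $\fq_m$, so $N' = \{y\in N : y_m = 0\}$. Let
$\phi : H'\to\F_2^{w_m}$ be localization at $\fq_m$. On $H'$ we have $u = (u',\phi)$, so
$$
\Phi = (\Phi',\phi|_{Z_\omega}) \quad\text{and}\quad b|_{N'\times N'} = b'.
$$
Fix a linear section $s : N'\to H'$ of $\partial'$, so that $H' = Z_\omega\oplus s(N')$. Since
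$\dim H'\le z(\omega)+k$, Lemma \ref{ceb} shows that $\phi|_{Z_\omega}$ and $\phi\circ s$ are
uniform and independent in the limit. This proves the claim about $\Phi$.

Now condition on $\Phi$ as well. This determines $N$, and we fix a complement $C$ to $N'$ in
$N$. An alternating extension of $b'$ to $N$ amounts to an arbitrary bilinear pairing on
$N'\times C$ together with an alternating form on $C$. The pairing is
$$
b(x,y) = u'(sx)\cdot y'+\phi(sx)\cdot y_m \qquad (x\in N',\ y\in C).
$$
The first term is already fixed. The map $y\mapsto y_m$ is injective on $C$, so the second term
gives a linear surjection from the possible maps $\phi\circ s$ onto the pairings on
$N'\times C$. Hence $b|_{N'\times C}$ is uniform in the limit.

If $\dim C\le1$ there is only one alternating form on $C$, and we are done. Otherwise
$w_m = 2$ and $y\mapsto y_m$ maps $C$ isomorphically onto $\F_2^2$. Neither $\Phi$ nor
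$b|_{N'\times C}$ depends on $\psi_m$. By Lemma \ref{ramified}, replacing $\psi_m$ with the other
ramified character changes the projection $H^1(K_{\fq_m},T)\to U_{\fq_m}$ by a nonzero map that
vanishes on $U_{\fq_m}$. So it changes $b(x,y)$ by $Jx_m\cdot y_m$ for some nonzero matrix $J$.
The two equally likely choices of $\psi_m$ therefore give the two alternating forms on $C$.
\end{proof}

\section{From local characters to global characters}
\label{globalsec}

As in \cite{kmr}, the primes of width $0$ make the local components of a character independent,
apart from one sign condition.

\begin{prop}
\label{global}
Fix $m$. For large $X$ and every $\fd\in\cD_m(X)$, restriction gives a surjection
$$
\cC(\fd,R)\longrightarrow\Omega^{\nu}\times\prod_{\fq\mid\fd}\cC_\ram(K_\fq),
\qquad \nu := (-1)^{w(\fd)},
$$
whose fibers all have the same size. Moreover $|\cC(\fd,R)|$ does not depend on $\fd$.
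\end{prop}

\begin{proof}
Apply Lemma \ref{duality} with $M = \bmu_2$, $S_1 = \{\fq\in\cP_0 : \N\fq<R\}$ and
$S_2 = \Sigma(\fd)$. It shows that the characters unramified outside $S$ restrict onto the
subgroup $I(0)^\perp$ of $\prod_{v\in S_2}\cC(K_v)$.

To find $I(0)$, let $\theta$ be a character unramified outside $S$ and trivial at each prime
of $S_1$. Let $F$ be the compositum of $K(T)$ with the field cut out by $\theta$. By Definition
\ref{adm} with $Y = L_1\cdots L_m$ and $L_{m+1}<x<R$, every element of $\Gal(F/K)$ that acts on
$T$ with order $3$ is a Frobenius element at some prime of $S_1$, and so is killed by $\theta$.
These elements generate $\Gal(F/K(\sqrt\Delta))$. Thus $\theta$ is trivial or is the character
of $K(\sqrt\Delta)$. The latter is indeed trivial at the primes of $S_1$, so
$$
I(0)^\perp = \{(\psi_v) : \textstyle\prod_{v\in S_2}\psi_v(\Delta) = 1\}.
$$
By Lemma \ref{box}(i), $\cC(\fd,R)$ consists of the characters unramified outside $S$ and
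ramified at every $\fq\mid\fd$. The first assertion now follows from \eqref{hilbert}, because
restriction is a homomorphism. In particular $\cC(\fd,R)$ is nonempty, so it is a coset of the
group $\cC(1,R)$.
\end{proof}

\section{Rank densities}
\label{densities}

\begin{thm}
\label{fine}
Suppose $1 \le m\le k\le2m$ and $r\ge0$, and put $\nu := (-1)^k$. As $X\to\infty$, the
proportion of $\chi\in\cB_{m,k,X}$ with $\rk(\chi) = r$ tends to
$$
\frac1{|\Omega^\nu|}\sum_{\omega\in\Omega^\nu}\frac{1}{2^{kz(\omega)}}
   \sum_{\Phi\in\Hom(Z_\omega,\F_2^k)} a(r-\dim\ker\Phi,\;k-\rank\Phi).
$$
This limit is equal to
$$
\frac{|\{\omega\in\Omega^\nu : z(\omega)+k\equiv r \bmod 2\}|}{|\Omega^\nu|}\,c_r+O(2^{-k}).
$$
\end{thm}

\begin{proof}
Choose $\chi\in\cB_m(X)$ uniformly. By Proposition \ref{global} its level is uniform in
$\cD_m(X)$. By Lemma \ref{box}(iii), after discarding an event of probability $o(1)$, the level
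is $\fq_1\cdots\fq_m$ with the $\fq_j\in\cA_j$ uniform and independent.

Condition on the widths $w(\fq_j)$, taking them to have sum $k$. Each such choice has positive
limiting probability. By Proposition \ref{global}, the restriction $\omega$ of $\chi$ is now
uniform in $\Omega^\nu$, and given $\omega$, the primes $\fq_j$ and the characters
$\chi_{\fq_j}$ are distributed as in Theorem \ref{equi}. That theorem and Proposition
\ref{rankformula} give the first formula.

A uniformly random $\Phi$ fails to be injective with probability at most $2^{z(\omega)-k}$. If
$\Phi$ is injective the summand is $a(r,k-z(\omega))$. So the second formula follows from
Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sets $\cP_1$ and $\cP_2$ have densities $\frac12$ and $\frac16$. In the limit $X\to\infty$,
the widths in the previous proof are therefore independent, and equal to $1$ or $2$ with
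probabilities $\frac34$ and $\frac14$. So the inner limit in Theorem \ref{main} exists, and is
the corresponding average over $k$ of the limits in Theorem \ref{fine}. The mean of
$\nu = (-1)^k$ is $(-\frac12)^m$, so each sign has probability $\frac12+O(2^{-m})$. Since
$k\ge m$, $|\Omega^+| = |\Omega^-|$, and $\sign(\omega) = (-1)^k$ on $\Omega^\nu$, the inner
limit is
$$
\frac{|\{\omega\in\Omega : (-1)^{z(\omega)}\sign(\omega) = (-1)^r\}|}{|\Omega|}\,c_r+O(2^{-m}).
$$
By Corollary \ref{disp} this equals $(\frac12-(-1)^r\delta(E/K))\,c_r+O(2^{-m})$.
\end{proof}

\begin{rem}
Our normalization of the disparity is that of the introduction of \cite{kmr}. In
\cite[\S11]{kmr} the theorem is restated in terms of a product of local factors. By
\cite[Theorem 7.6]{disparity} that product is $-\delta(E/K)$ in our notation, so the two
statements agree.
\end{rem}

\section{Twists of order $p$}
\label{oddp}

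The proof does not owe its brevity to the choice $T = E[2]$. In the general setting of
\cite{kmr}, $T$ is a simple $2$-dimensional $\F_p[G_K]$-module with
$$
\wedge^2T\cong\bmu_p, \qquad \End_{G_{K(\bmu_p)}}(T) = \F_p, \qquad H^1(K(T)/K,T) = 0,
$$
and $\Sigma$ contains the places that divide $p\infty$ or where $T$ ramifies. Characters have
order dividing $p$, and a prime $\fq$ with $\bmu_p\not\subset K_\fq$ is assigned width $0$. The
definitions of $c_r$, $a(r,n)$ and the fan are as before, with $p$ in place of $2$.

Lemmas \ref{quad} and \ref{ramified} are replaced by axioms. One is given quadratic forms $Q_v$
that induce the Tate pairings, vanish on the $U_\fq$, and satisfy the sum formula. One is also
given Lagrangians $W_v(\psi)$ for $v\in\Sigma$, and, for $\fq\in\cP_+$, Lagrangians
$W_\fq(\psi)$ that run equally often through all Lagrangian complements of $U_\fq$ as $\psi$
runs through the ramified characters. For $\chi$ of level $\fd$, these conditions on
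$\Sigma(\fd)$ and the unramified conditions elsewhere define a Selmer group, of dimension
$\rk(\chi)$. The following statement gives the limiting distributions of \cite[\S11]{kmr} for
odd $p$.

\begin{thm}
Suppose $p$ is odd and $k$ is a sum of $m$ widths of primes in $\cP_+$. Then Theorem \ref{fine}
holds with $\F_p$, $p^{kz(\omega)}$, $O(p^{-k})$ and $\Omega$ in place of $\F_2$,
$2^{kz(\omega)}$, $O(2^{-k})$ and $\Omega^\nu$.
\end{thm}

\begin{proof}
Lemmas \ref{count}, \ref{form}, \ref{box}, \ref{duality} and \ref{ceb} and Proposition
\ref{rankformula} keep their proofs. (Omit $i = 1$ if $\cP_1$ is empty. The properties of $T$
used in Lemma \ref{ceb} are now hypotheses.) Two steps change.

The first is the last paragraph of the proof of Theorem \ref{equi}. Relative to one Lagrangian
complement of $U_{\fq_m}$, the Lagrangian complements are the graphs of the alternating matrices
$J$. By the axioms $J$ is uniformly distributed as $\psi_m$ varies, and hence so is
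$b|_{C\times C}$.

The second is Proposition \ref{global}. Here we use Lemma \ref{duality} for the dual pair of
modules $\Z/p\Z$ and $\bmu_p$, so that $\theta\in H^1(K,\bmu_p)$. As before, $\theta$ kills each
element of $G_{K(\bmu_p)}$ whose action on $T$ is not unipotent. We claim that these elements
generate $G_{K(\bmu_p)}$. Its image $G$ in $\SL(T)$ is nontrivial, so the claim is clear if $G$
has no unipotent element other than $1$. Otherwise, since $T$ is simple, conjugation by $G_K$
produces two unipotent elements of $G$ with different fixed lines. Then $G = \SL(T)$, and each
unipotent $g$ is the product of the non-unipotent elements $-1$ and $-g$. This proves the claim.

Since $[K(\bmu_p):K]$ is prime to $p$, it follows that $\theta = 0$. Thus $\cC(\fd,R)$ maps onto
$\Omega\times\prod_{\fq\mid\fd}\cC_\ram(K_\fq)$ with fibers of equal size, and it is a union of
$(p-1)^m$ cosets of $\cC(1,R)$. The proof of Theorem \ref{fine} now applies unchanged.
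\end{proof}

\begin{thebibliography}{99}

\bibitem{bklpr}
M. Bhargava, D. M. Kane, H. W. Lenstra, B. Poonen and E. Rains,
Modeling the distribution of ranks, Selmer groups, and Shafarevich--Tate groups of elliptic
curves, {\em Camb. J. Math.} {\bf 3} (2015), 275--321.

\bibitem{hb}
D. R. Heath-Brown, The size of Selmer groups for the congruent number problem II, with an
appendix by P. Monsky, {\em Invent. Math.} {\bf 118} (1994), 331--370.

\bibitem{howard}
B. Howard, The Heegner point Kolyvagin system, {\em Compos. Math.} {\bf 140} (2004), 1439--1472.

\bibitem{kane}
D. M. Kane, On the ranks of the $2$-Selmer groups of twists of a given elliptic curve,
{\em Algebra Number Theory} {\bf 7} (2013), 1253--1279.

\bibitem{kp}
D. Keliher and S. W. Park, Distribution of Selmer ranks in prime cyclic extensions,
arXiv:2607.01126.

\bibitem{disparity}
Z. Klagsbrun, B. Mazur and K. Rubin, Disparity in Selmer ranks of quadratic twists of elliptic
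curves, {\em Ann. of Math.} {\bf 178} (2013), 287--320.

\bibitem{kmr}
Z. Klagsbrun, B. Mazur and K. Rubin, A Markov model for Selmer ranks in families of twists,
{\em Compos. Math.} {\bf 150} (2014), 1077--1106. References are to arXiv:1303.6507.

\bibitem{macw}
J. MacWilliams, Orthogonal matrices over finite fields, {\em Amer. Math. Monthly} {\bf 76}
(1969), 152--164.

\bibitem{mr}
B. Mazur and K. Rubin, Finding large Selmer rank via an arithmetic theory of local constants,
{\em Ann. of Math.} {\bf 166} (2007), 579--612.

\bibitem{milne}
J. S. Milne, {\em Arithmetic duality theorems}, Perspectives in Math. {\bf 1}, Academic Press,
1986.

\bibitem{oneil}
C. O'Neil, The period-index obstruction for elliptic curves, {\em J. Number Theory} {\bf 95}
(2002), 329--339.

\bibitem{pt}
J. Pan and Y. Tian, On the distribution of $2$-Selmer ranks of quadratic twists of elliptic
curves over $\Q$, arXiv:2503.21462.

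\bibitem{pr}
B. Poonen and E. Rains, Random maximal isotropic subspaces and Selmer groups,
{\em J. Amer. Math. Soc.} {\bf 25} (2012), 245--269.

\bibitem{smith}
A. Smith, The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families II,
arXiv:2207.05143.

\bibitem{sd}
P. Swinnerton-Dyer, The effect of twisting on the $2$-Selmer group,
{\em Math. Proc. Cambridge Philos. Soc.} {\bf 145} (2008), 513--526.

\bibitem{zarhin}
Yu. G. Zarhin, Noncommutative cohomology and Mumford groups, {\em Mat. Zametki} {\bf 15} (1974),
415--419.

\end{thebibliography}

\end{document}
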